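# Gapless Multifractal Floquet Spectrum in Driven SU(2) Systems of Large Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Floquet level density of the double-kicked top is shown to have a large-spin limit, whose fractal properties are derived rigorously. At every kick strength the limiting spectrum is an arc without gaps, but levels accumulate at zero quasienergy. For almost every value of the interaction parameter, the generalized dimensions are $D_q=1$ for $0\le q<1$ and $D_q=0$ for $q>1$. They are also nonconstant for every badly approximable value, including the one studied numerically by Wang and Gong. Their fractal conjecture therefore holds for the level density and fails for the spectrum as a set.

---

At every irrational flux, Hofstadter's butterfly [1] is a Cantor set [2] of Hausdorff dimension at most $1/2$ [3]. Similar patterns occur in the quasienergy spectra of kicked systems [4,5]. A kicked spin has only finitely many levels, so its butterfly can become fractal only in the limit of large spin, and that limit need not preserve any gap.

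Wang and Gong [6,7] found such a butterfly in a double-kicked top, which describes a driven two-mode Bose-Einstein condensate. At spin $J=2999$ they computed the generalized dimensions $D_q$ of the level density, obtaining $D_0=1$ and a decrease with $q$. They conjectured that true fractals emerge as $J\to\infty$. Later numerical work examined the eigenstates [8] and an approximate static Hamiltonian [9]. To our knowledge, neither the existence of the limit nor any of its dimensions has been established.

In this Letter we construct the limit and decide the conjecture. Each latitude of the spin sphere behaves as a kicked Harper model with its own kick strength. Averaging over latitudes closes every gap. Zero quasienergy, however, is pinned by symmetry, and a singularity survives there. We reduce this singularity exactly to the Harper model and estimate it from the arithmetic of the interaction parameter. Proofs are completed in Appendices A–D.

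Consider the Floquet operator of Ref. [6],

$$F=e^{i\pi\omega J_z^2}\,e^{-iKJ_x/J}\,e^{-i\pi\omega J_z^2}\,e^{-iKJ_x/J}. \tag{1}$$

In the notation used there, $2\pi\omega=\hbar_\eta$ and $K=\alpha J$, and the computation of $D_q$ had $K=1$ and $\omega=(\sqrt5-1)/4$. We fix $K>0$ and an irrational $\omega$. The eigenvalues of $F$ are written $e^{-i\epsilon}$, and $\mu_J$ is the normalized counting measure of the eigenphases $\epsilon$.

Let $e(x)=e^{2\pi ix}$, and let $|x|_{\mathbb T}$ be the distance from $x$ to the nearest integer. We call $\omega$ *Diophantine* if $|n\omega|_{\mathbb T}\ge\kappa n^{-\sigma}$ for some $\kappa>0$, $\sigma\ge1$ and all $n\ge1$. It is *badly approximable* if $\sigma=1$ is allowed, as it is for every quadratic irrational. Constants $c,C>0$ may depend on $\omega$, $K$ and fixed exponents.

To describe one latitude, define on $\ell^2(\mathbb Z)$

$$u|m\rangle=|m+1\rangle,\qquad v|m\rangle=e(x+m\omega)|m+1\rangle,$$

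$$A=\frac{v+v^\dagger}2,\qquad B=\frac{u+u^\dagger}2,\qquad H=A+B,\qquad U_k=e^{-ikA}e^{-ikB}. \tag{2}$$

Because $vu=e(\omega)uv$, these operators lie in the irrational rotation algebra. Their spectra do not depend on $x$, and $\operatorname{tr}Y=\int_0^1\langle0|Y|0\rangle\,dx$ is a faithful trace. Here $2H$ is the critical Harper operator in the chiral gauge [3], and $U_k$ is the on-resonance double-kicked rotor, which is isospectral to the kicked Harper model [5].

Let $\nu_k$ be the eigenphase distribution of $U_k$ with respect to $\operatorname{tr}$. It is even, since the automorphism $(u,v)\to(-u,-v)$ takes $U_k$ to a conjugate of $U_k^{-1}$. The average over latitudes is

$$\mu=\int_0^1\nu_{K\sqrt{1-z^2}}\,dz=\int_0^Kw(k)\,\nu_k\,dk,\qquad w(k)=\frac{k}{K\sqrt{K^2-k^2}}. \tag{3}$$

Divide the circle into equal boxes $I$ of length $r$, and put $Z_q(r)=\sum_{\mu(I)>0}\mu(I)^q$. We denote by $D_q^-$ and $D_q^+$ the lower and upper limits of

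$$\frac{\ln Z_q(r)}{(q-1)\ln r},\qquad r\to0,$$

and write $D_q$ when they agree. As usual, $D_1=\lim\sum_I\mu(I)\ln\mu(I)/\ln r$.

Our first result rules out a Cantor spectrum.

**(I)** *For every $K>0$ and irrational $\omega$, $\mu_J$ converges weakly to $\mu$, as does the normalized level density of each parity sector. The support of $\mu$ is an arc $|\epsilon|\le\epsilon_*$ with $0<\epsilon_*\le\pi$, and the spectrum of $F$ converges to this arc in Hausdorff distance. Moreover, $D_q=1$ for $0\le q<1$. If $K\le1$, then $\mu$ is absolutely continuous on $|\epsilon|>K^3/4$.*

We next turn to zero quasienergy. Let $\mathcal N(\delta)=\operatorname{tr}\mathbf 1_{[-\delta,\delta]}(H)$ count the Harper levels near the band center. Let $\gamma^-$ and $\gamma^+$ be the lower and upper limits of $\ln\mathcal N(\delta)/\ln\delta$ as $\delta\to0$. They depend only on $\omega$.

**(II)** *For every $K>0$ and Diophantine $\omega$,*

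$$D_q^\pm\le\frac{q\,\gamma^\pm}{q-1}\qquad(q>1). \tag{4}$$

*For almost every $\omega$ we have $\gamma^\pm=0$, and hence, at every kick strength,*

$$D_q=\begin{cases}1,&0\le q<1,\\ 0,&q>1.\end{cases} \tag{5}$$

*For badly approximable $\omega$ we have $0<\gamma^-\le\gamma^+<1$, and hence $D_q^+<1$ for all $q>1/(1-\gamma^+)$.*

The last statement covers the parameters of Ref. [6]. The key to (II) is an exact factorization, proved in Appendix B. For Diophantine $\omega$ there is $k_1>0$ such that

$$U_k-1=-ik\,G_1(k)\,H\,G_2(k),\qquad|k|\le k_1, \tag{6}$$

where $G_{1,2}(k)$ are invertible elements of the algebra, analytic in $k$, with $G_{1,2}(0)=1$. Multiplication by invertible elements changes generalized singular values by bounded factors only [10]. Thus, for $0<k\le k_1$,

$$\mathcal N\!\left(\frac{\delta}{Ck}\right)\le\nu_k([-\delta,\delta])\le\mathcal N\!\left(\frac{C\delta}{k}\right). \tag{7}$$

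However large $K$ is, the polar caps $k\le k_1$ carry a positive fraction of the weight in Eq. (3). Therefore $\mu([-\delta,\delta])\ge c\,\mathcal N(c\delta)$. Since $Z_q(r)\ge[\mu([-r,r])/3]^q$, Eq. (4) follows.

The bounds on $\gamma^\pm$ are proved in Appendix D. The mechanism is that of Dyson's singularity in chains with random hopping [11]: tall peaks of the zero-energy solution bind states of very small energy. For the Harper model this solution is a product of sines [12], and its peaks come from the resonances $m\omega\approx1/2 \pmod 1$. Failure of Hölder continuity of the Harper level count is known for well-approximated frequencies [13]. Here we need typical frequencies and the single energy zero.

For weak kicks the bound (4) is attained in the following range.

**(III)** *For Diophantine $\omega$ there is $K_0(\omega)>0$ such that, for $K\le K_0$, the whole measure $\mu$ is absolutely continuous, $D_1=1$, and*

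$$D_q^-=\min\left\{1,\frac{q\,\gamma^-}{q-1}\right\} \tag{8}$$

*for $1<q\le2$. If $\gamma^-\le1/2$, Eq. (8) holds for all $q>1$.*

For example, the continued fraction $\omega=[0;2,a,a,\dots]$ with large even $a$ has $0<\gamma^-\le1/2$. Then $D_q^-$ equals 1 up to a kink at $q=1/(1-\gamma^-)$ and afterwards decreases to $\gamma^-$.

The butterfly of the top thus differs in kind from Hofstadter's. It has no gaps, and its multifractality does not require a singular measure. Some questions remain open. For badly approximable $\omega$ and $K=1$ we obtain only an upper bound when $q>1$, since we have not estimated $K_0$. We do not treat $q<0$, rational $\omega$, or the level-crossing counts of Ref. [6].

We close with two consequences. First, $\mu$ depends on $\omega$ only modulo 1 and is the same for integer and half-integer $J$. This accounts for the doubled butterfly and its insensitivity to the boson number, both observed in Ref. [6]. Second, the dimensions can be read off at finite spin. For Diophantine $\omega$ and $q>0$, $q\ne1$, using $\mu_J$ with boxes of length $r\approx J^{-\beta}$ gives the same $D_q^\pm$ for every sufficiently small $\beta>0$ (Appendix A).

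## Appendix A: The large-spin limit

We freeze slowly varying coefficients, in the manner of Kac, Murdock and Szegő [14]. Write $F=e^{-iKA_J}e^{-iKB_J}$, where $B_J=J_x/J$ and $A_J=e^{i\pi\omega J_z^2}B_Je^{-i\pi\omega J_z^2}$. Their matrix elements are

$$\langle m+1|B_J|m\rangle=\frac{\xi_m}2,\qquad\langle m+1|A_J|m\rangle=\frac{\xi_m}2\,e\big((m+\tfrac12)\omega\big),$$

with $\xi_m=\sqrt{(J-m)(J+m+1)}/J$. Extend them by zero to all $m\in J+\mathbb Z$. They are the matrix elements of $B$ and $A$ at $x=\omega/2$, multiplied by $\xi_m$.

Fix $|m|\le J$ and put $\zeta=\sqrt{1-m^2/J^2}$. For all $m'$,

$$|\xi_{m'}-\zeta|\le C\left[(1+|m'-m|)/J\right]^{1/2}.$$

The commutators $[J_z,A]$ and $[J_z,B]$ have norm at most 1. A state $\psi$ evolved from $|m\rangle$ by $\zeta A$ and $\zeta B$ for a total time $t$ therefore obeys $\|(J_z-m)\psi\|\le t$. Hence $(A_J-\zeta A)\psi$ and $(B_J-\zeta B)\psi$ have norm at most $C[(1+t)/J]^{1/2}$. Duhamel's formula gives

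$$\|(F^n-U_{K\zeta}^n)|m\rangle\|\le C|n|^{3/2}J^{-1/2}. \tag{A1}$$

The function $\langle0|U^n_{K\sqrt{1-z^2}}|0\rangle$ is Lipschitz in $x$ and $\frac12$-Hölder in $z$, with constants $C|n|$. Split the range of $m$ into blocks of length $L\approx\sqrt J$ and apply Koksma's inequality [15] in each block. This yields

$$\Big|\int e^{-in\epsilon}\,d(\mu_J-\mu)\Big|\le C|n|^{3/2}\big(J^{-1/4}+\Delta_L\big), \tag{A2}$$

where $\Delta_L\to0$ is the discrepancy of $\omega,\dots,L\omega$ modulo 1. So $\mu_J\to\mu$.

Let $\Pi|m\rangle=|-m\rangle$ be the parity. From $\|[J_z,F^n]\|\le C|n|$ we get $|\langle-m|F^n|m\rangle|\le C|n/m|$ for $m\ne0$. Thus $\operatorname{Tr}\Pi F^n=O(\ln J)$ for fixed $n$, and both parity sectors have the limit $\mu$.

By faithfulness of the trace and continuity in $k$, the support of $\mu$ is $S=\bigcup_{0\le k\le K}\operatorname{spec}U_k$. Take two points outside $S$. The spectral projection of $U_k$ onto the arc between them that avoids $\epsilon=0$ is norm continuous in $k$. It vanishes at $k=0$, so it vanishes for all $k\le K$. Thus $S$ is an arc, symmetric because $\mu$ is even. Appendix C shows that it is not a point.

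Weak convergence makes every point of $S$ a limit of eigenphases. Conversely, let $f$ be smooth and vanish on $S$. By Eq. (A1), the matrix elements of $f(F)$ are $O(J^{-1/2})$. They are also $O(|m-m'|^{-2})$, because $\|[J_z,[J_z,F^n]]\|\le Cn^2$. The Schur test gives $\|f(F)\|\to0$. Hence, for large $J$, all eigenphases lie in any prescribed neighborhood of $S$.

For Diophantine $\omega$, $\Delta_L$ decays as a power of $L$ [15]. Equation (A2) then gives $|\int f\,d(\mu_J-\mu)|\le C\|f\|_{C^3}J^{-b}$ for some $b>0$. Apply this to bump functions. The mass of a box under either measure is at most the mass of that box and its two neighbors under the other, plus $Cr^{-3}J^{-b}$. Both partition sums are at least $c\min\{1,r^{q-1}\}$. They are therefore comparable when $r\approx J^{-\beta}$ and $\beta$ is small in terms of $q$ and $\omega$.

## Appendix B: Factorization of the local Floquet operator

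Give the monomial $u^mv^n$ the degree $|m|+|n|$. For $Y=\sum Y_{mn}u^mv^n$ put

$$\|Y\|_y=\sum|Y_{mn}|\,e^{y(|m|+|n|)}.$$

This norm is submultiplicative and dominates the operator norm. Call $Y$ *odd* or *even* if all its monomials have degrees of that parity. Call it *symmetric* if it is fixed by the automorphism $R:(u,v)\to(v,u^{-1})$, which has order four, preserves the norms and exchanges $A$ with $B$.

We first solve a linear problem. There is $y_0$ such that every odd symmetric $V$ can be written as

$$V=XH+HY,\qquad\|X\|_{y'}+\|Y\|_{y'}\le C(y-y')^{-\sigma}\|V\|_y, \tag{B1}$$

for $y_0\le y'<y\le y_0+1$. Here $X$ and $Y$ are even, symmetric and linear in $V$.

To see this, take $m,n\ge1$ with $m+n=d$ even. Up to terms of degree $d-1$,

$$2H\,u^mv^n=u^{m+1}v^n+e(m\omega)\,u^mv^{n+1},$$
$$2u^mv^n\,H=e(n\omega)\,u^{m+1}v^n+u^mv^{n+1}.$$

The determinant of this system is $1-e(d\omega)$, so we can solve for both monomials on the right. Applying $R$ covers all monomials of degree $d+1$ with two nonzero exponents. The expansion of $2Hu^d$ expresses $u^{d+1}$ through these and $u^{d-1}$, and $R$ covers the other pure powers.

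Thus every monomial of odd degree $d+1\ge3$ equals $XH+HY+V'$, with $X,Y$ of degree $d$ and $V'$ of degree $d-1$. The moduli of all their coefficients sum to at most $C/|d\omega|_{\mathbb T}$.

Repeat the reduction on $V'$ until degree 1 is reached. The terms produced in the step at degree $d'$ have total coefficient at most

$$\prod_{d'\le j\le d,\ j\text{ even}}\frac{C}{|j\omega|_{\mathbb T}}\le C_1\,d^{\sigma}\,C_1^{\,d-d'}. \tag{B2}$$

The inequality follows from a count of Siegel's type [16]. At most $1+(d-d')(2t/\kappa)^{1/\sigma}$ of the indices satisfy $|j\omega|_{\mathbb T}<t$, and none does if $t\le\kappa d^{-\sigma}$. Integrating this count against $dt/t$ over $0<t<1$ bounds $\sum_j\ln(1/|j\omega|_{\mathbb T})$ by $\sigma\ln d+C(1+d-d')$.

Choose $e^{y_0}\ge2C_1$. The sum over $d'$ is then geometric, and one monomial contributes at most $Cd^\sigma e^{y'd}$ in the norm $\|\cdot\|_{y'}$. Summing over the monomials of $V$ gives the estimate in Eq. (B1), with a remainder of degree 1 that obeys the same bound. Finally, average the identity over the powers of $R$. The remainder becomes a multiple of $H$ and is absorbed in $X$. This proves Eq. (B1).

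We now apply a Newton iteration. Given a small odd symmetric $V_n$, solve $V_n=X_nH+HY_n$. Then

$$(1-X_n)(H+V_n)(1-Y_n)=H+V_{n+1},$$
$$V_{n+1}=X_nHY_n-X_nV_n-V_nY_n+X_nV_nY_n,$$

and $V_{n+1}$ is again odd and symmetric. Let $\eta_n$ be the norm of $V_n$ at $y=y_0+2^{-n}$. Equation (B1) gives $\eta_{n+1}\le C4^{n\sigma}\eta_n^2$. For small $\eta_0$, induction yields $\eta_n\le8^{-n\sigma}\eta_0$, so $\sum_n(\|X_n\|_{y_0}+\|Y_n\|_{y_0})\le C\eta_0$. The products of the factors converge, and

$$H+V_0=P_1HP_2,\qquad P_{1,2}=1+O(\eta_0).$$

The convergence is uniform, so analytic dependence on a parameter is preserved.

It remains to bring $U_k-1$ to this form. We use the tangent substitution familiar from the kicked rotor [17]. With $T_A=\tan(kA/2)$ and $T_B=\tan(kB/2)$,

$$U_k-1=e^{-ikA}\big(e^{-ikB}-e^{ikA}\big)=-2i\,e^{-ikA}(1+iT_B)^{-1}(T_A+T_B)(1-iT_A)^{-1}.$$

Now $(2/k)(T_A+T_B)=H+V_0$, where $V_0=O(k^2)$ is odd, symmetric and analytic in $k$. Equation (6) follows with $G_1=e^{-ikA}(1+iT_B)^{-1}P_1$ and $G_2=P_2(1-iT_A)^{-1}$.

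## Appendix C: Level velocities and generalized dimensions

For $0<k\le1$ let $E=i\ln U_k$, so that $\|E\|\le2k$. Write $\nu_k(f)=\int f\,d\nu_k$. From $\partial_kU_k=-i(AU_k+U_kB)$ and cyclicity of the trace,

$$\partial_k\nu_k(f)=\operatorname{tr}[f'(E)H]. \tag{C1}$$

Let $g\ge0$ be continuous and supported in $\epsilon>0$. We claim that

$$\operatorname{tr}[g(E)H]\ge\frac1{10k}\operatorname{tr}[g(E)E] \tag{C2}$$

in either of two cases:

- (a) $g$ is supported in $\epsilon\ge k^3/4$.
- (b) $\omega$ is Diophantine and $k\le K_0(\omega)$.

For (a), put $a=kA$ and $b=kB$. Multiply $e^{-ib}=e^{ia}U_k$ by $g(E)e^{iE/2}/\cos(E/2)$ and take the imaginary part of the trace. The result is

$$\operatorname{tr}[g(E)(\sin a+\sin b)]=\operatorname{tr}[g(E)\tan(E/2)(\cos a+\cos b)]\ge\cos k\,\operatorname{tr}[g(E)E].$$

Set $\lambda=1+k^2/8$. For $0\le t\le k$, Taylor's formula writes $t-\lambda\sin t$ as $t^3/6-k^2t/8$ plus a term in $[0,k^3/48]$. Hence $|t-\lambda\sin t|\le k^3/16$ for $|t|\le k$. Since $\lambda\cos k\ge0.6$,

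$$k\operatorname{tr}[g(E)H]\ge\operatorname{tr}\big[g(E)\,(0.6E-k^3/8)\big].$$

This implies Eq. (C2).

For (b), differentiate Eq. (6):

$$\partial_kU_k=(U_k-1)/k+X(U_k-1)+(U_k-1)Y,$$

where $X=G_1'G_1^{-1}$ and $Y=G_2^{-1}G_2'$ are bounded uniformly for small $k$. Multiply by $ig(E)U_k^{-1}$ and take the real part of the trace. This gives

$$\operatorname{tr}[g(E)H]\ge k^{-1}\operatorname{tr}[g(E)\sin E]-C\operatorname{tr}[g(E)E].$$

Equation (C2) follows once $K_0\le\min\{k_1,1\}$ is small enough.

We next average over $k$, as in Wegner's estimate [18]. Suppose that Eq. (C2) holds for all $k\in[k_0,2k_0]\subset(0,K]$ and all $g$ supported in $[\delta,2\delta]$. Let $M$ bound $\nu_k([-2\delta,2\delta])$ for these $k$. Integrating Eq. (C1) with $f'=g$ gives

$$\int_{k_0}^{2k_0}\nu_k(g)\frac{dk}k\le\frac{10}\delta\int g(\epsilon)\,(\nu_{2k_0}-\nu_{k_0})\big((\epsilon,\pi]\big)\,d\epsilon\le\frac{5M}\delta\|g\|_1. \tag{C3}$$

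The last step uses the evenness of $\nu_k$.

Fix $1<p<2$, with conjugate exponent $p'$. On $[k_0,2k_0]$ the function $kw(k)$ has $L^p(dk/k)$ norm at most $Ck_0^2$. Also $\nu_k(g)\le M^{1/p}\nu_k(g^{p'})^{1/p'}$. Hölder's inequality and Eq. (C3), applied to $g^{p'}$, show that $\int_{k_0}^{2k_0}w\,\nu_k\,dk$ has a density $P$ on $(\delta,2\delta)$ with

$$\|P\|_p\le Ck_0^2\,M\,\delta^{1/p-1}. \tag{C4}$$

*Completion of (I).* If $K\le1$, sum Eq. (C4) over $k_0=2^{-i}K$, using case (a) and $M=1$. This gives absolute continuity on $|\epsilon|>K^3/4$.

For arbitrary $K$, choose one small $k_0$. Since $E=kH+O(k^2)$ and $\operatorname{tr}H^2=1$, each $\nu_k$ with $k\in[k_0,2k_0]$ has mass in $\epsilon>k_0/2$, where case (a) applies. So $\mu$ dominates a nonzero measure $\mu'$ with an $L^p$ density, and in particular $\epsilon_*>0$.

For this measure $\sum_I\mu'(I)^p\le Cr^{p-1}$. Since $\sum_I\mu'(I)$ is a positive constant, Hölder's inequality gives $\sum_I\mu'(I)^q\ge cr^{q-1}$ for $0\le q<1$. The bound $Z_q\le Cr^{q-1}$ holds for any probability measure in this range of $q$. Hence $D_q=1$.

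*Proof of (III).* Take $0\le\gamma\le1$ with $\mathcal N(\delta)\le C\delta^\gamma$. Such $\gamma$ can be chosen arbitrarily close to $\min\{\gamma^-,1\}$. By Eq. (7), we may take $M=C(\delta/k_0)^\gamma$ in Eq. (C4). Summing over $k_0=2^{-i}K$, with case (b), shows that $\mu$ has a density $P$ away from zero. Together with Eq. (7), we obtain

$$\|P\|_{L^p(\delta,2\delta)}\le C\delta^{\gamma+1/p-1},\qquad\mu([-\delta,\delta])\le C\delta^\gamma .$$

The tridiagonal matrix $H$ has a kernel of dimension at most two for almost every $x$, so $\mathcal N(0)=0$ and $\mu$ has no atom at zero. Hence $\mu$ is absolutely continuous, which implies $D_1=1$.

For boxes away from zero, $\mu(I)^p\le r^{p-1}\int_IP^p$. Summing over dyadic $\delta\ge r$ gives

$$Z_p(r)\le Cr^{p\gamma}+Cr^{p-1}\sum_\delta\delta^{p\gamma+1-p}\le C\ln(1/r)\,r^{\min\{p-1,\,p\gamma\}}.$$

Together with Eq. (4) and the general bound $D_q^+\le1$, this proves Eq. (8) for $1<q<2$. For $q\ge2$, use $Z_q\le Z_p^{q/p}$ and let $p\to2$. The result is $(q-1)D_q^-\ge q\min\{1/2,\gamma^-\}$, which proves the remaining cases.

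## Appendix D: Harper levels near zero energy

Here we assume $|n\omega|_{\mathbb T}\ge c_\tau n^{-1-\tau}$ for every $\tau>0$. This holds for almost every $\omega$ and for every badly approximable $\omega$. Put $\theta=2\omega$, and let $Q$ run through the convergent denominators of $\theta$. The successor of $Q$ is then $Q^{1+o(1)}$. An overbar denotes the average over $0\le j<Q$.

After a gauge transformation and a shift of $x$, the operator $2H$ has hopping $b_m=e^{\ell(x+m\omega)}$ between sites $m$ and $m+1$, where $\ell(x)=\ln|2\sin\pi x|$. For almost every $x$, a zero-energy solution on the even sites is $\psi(2j)=(-1)^je^{s_j(x)}$, with

$$s_j(x)=\sum_{i=0}^{j-1}\big[\ell(x+i\theta)-\ell(x+i\theta+\omega)\big].$$

The rule $s_{i+j}(x)=s_i(x)+s_j(x+i\theta)$ extends this to negative $j$. Each $s_j$ has mean zero.

Up to a constant factor, $\ell$ is the conjugate function of the sawtooth $\{x\}-1/2$. Sums of $j$ sawtooth values along the rotation by $\theta$ are uniformly $O(j^\tau)$, and they are $O(1)$ for $j=Q$ by the Denjoy-Koksma inequality [15]. Conjugation is bounded on $L^p$ for $1<p<\infty$ [19]. Taking $p$ large, we obtain

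$$\|s_Q\|_2\le C,\qquad\Big\|\max_{0\le j<Q}|s_j|\Big\|_2\le Q^{o(1)}. \tag{D1}$$

We measure the peaks of $\psi$ by

$$\Gamma(x)=\ln\overline{e^{2s_j}}-2\,\overline{s_j},\qquad\Lambda=\liminf_{Q\to\infty}\frac1{\ln Q}\int_0^1\Gamma\,dx .$$

*Trial states.* We show that, if $\Lambda>0$,

$$\gamma^+\le\frac1{1+\Lambda/4}. \tag{D2}$$

Let $f(2j)=\chi_j\psi(2j)$, with $f=0$ on odd sites. Then $\|2Hf\|^2=\sum_jc_j(\chi_{j+1}-\chi_j)^2$, where $c_j=b_{2j}^2e^{2s_j}$. Take $\chi_j=1$ for $0\le j\le Q$, and $\chi_j=0$ for $j\le-Q$ and $j\ge2Q$. On each ramp choose the increments proportional to $1/c_j$. Then

$$\|2Hf\|^2=\frac1{R_-}+\frac1{R_+},\qquad R_\pm=\sum_{j=0}^{Q-1}\frac1{c_{j\pm Q}},\qquad\|f\|^2\ge Q\,\overline{e^{2s_j}}.$$

Jensen's inequality gives $\ln R_\pm\ge\ln Q-2\,\overline{s_j}-\rho_\pm$, where

$$\rho_\pm=2\,\overline{s_{\pm Q}(x+j\theta)+\ell(x+(j\pm Q)\theta)}.$$

By Eq. (D1), $\|\rho_\pm\|_2\le C$. Setting $\widetilde\Gamma=\Gamma-|\rho_+|-|\rho_-|$, we have

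$$\|Hf\|^2\le Q^{-2}e^{-\widetilde\Gamma}\|f\|^2 .$$

Fix $0<\lambda<\Lambda$. For large $Q$, the mean of $\widetilde\Gamma$ is at least $\lambda\ln Q$, and its $L^2$ norm is at most $Q^{o(1)}$. By the Cauchy-Schwarz inequality, $\widetilde\Gamma\ge\frac\lambda2\ln Q$ on a set $\Omega$ of measure at least $Q^{-o(1)}$.

For almost every $x$, the sites $m$ with $x+m\omega\in\Omega$ have density $|\Omega|$. Select among them a set of density at least $|\Omega|/(7Q)$ with spacings greater than $6Q$. The associated trial states have disjoint supports, and so do their images under $H$. The min-max principle gives

$$\mathcal N\big(Q^{-1-\lambda/4}\big)\ge Q^{-1-o(1)}.$$

Interpolating between successive $Q$ by monotonicity, and letting $\lambda\to\Lambda$, proves Eq. (D2).

*Resonances.* Put $d(m)=|m\omega-\frac12|_{\mathbb T}$. Suppose that positive integers $m_1,\dots,m_n$, with $d_i=d(m_i)$, satisfy

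$$m_{i+1}\ge8m_i,\qquad d_{i+1}\le d_i/8,\qquad d_1\le1/8,\qquad2m_n\le Q^{1/10}.$$

We show that, for $0<t\le1$,

$$\int_0^1\Gamma\,dx\ge\sum_{i=1}^n\Big(\frac t{2\pi m_id_i}-3t^2\Big)-o(1). \tag{D3}$$

Since $\hat\ell(m)=-1/(2|m|)$, the nonzero-frequency Fourier coefficients of $s_j$ are $h_m[e(mj\theta)-1]$, where

$$h_m=\frac1{2|m|\,[1+e(m\omega)]},\qquad\frac1{4\pi|m|d(m)}\le|h_m|\le\frac1{8|m|d(m)}.$$

Introduce the Riesz product [19]

$$\Phi(x)=\prod_{i=1}^n\big[1+t\cos(2\pi m_ix+\arg h_{m_i})\big].$$

It is nonnegative, has mean 1, and has degree $D\le Q^{1/10}$. By Jensen's inequality, $\int\Phi\ln\Phi\le\ln\int\Phi^2\le nt^2/2$.

Write $\Phi_j=\Phi(x+j\theta)$. Apply Young's inequality $\Phi_jy\le\Phi_j\ln\Phi_j-\Phi_j+e^y$ with $y=2s_j-\ln\overline{e^{2s_j}}$. Averaging over $j$ and integrating over $x$ gives

$$\int\overline{\Phi_j}\,\ln\overline{e^{2s_j}}\,dx\ge2\int\overline{\Phi_js_j}\,dx-\frac{nt^2}2 .$$

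We have $|\overline{e(mj\theta)}|\le Cm^2/Q$ and $|h_m|\le C|m|$. Therefore $\overline{\Phi_j}=1+O(D^3/Q)$, and by Eq. (D1) the left side equals $\int\Gamma+o(1)$. On the right,

$$\int\overline{\Phi_js_j}\,dx=\sum_{m\ne0}\hat\Phi(-m)\,h_m\big[1-\overline{e(-mj\theta)}\big]=\sum_{m\ne0}\hat\Phi(-m)\,h_m+O(D^4/Q).$$

The frequencies $\pm m_i$ contribute $t\sum_i|h_{m_i}|$ to the last sum.

Every other frequency is a signed sum of at least two of the $m_i$. Let $i<i'$ be its lowest and highest indices. Then $|m|\ge\frac67m_{i'}$ and $d(m)\ge\frac67d_i$, so $|h_m|\le1/(5m_{i'}d_i)$.

Write $m_i\omega=\frac12+\delta_i$ modulo 1, with $|\delta_i|=d_i$. The number $m_{i+1}\delta_i-m_i\delta_{i+1}$ is a multiple of $1/2$, and its second term is at most $1/64$ of its first in modulus. Hence $m_{i+1}d_i\ge2/5$, and so $|h_m|\le\frac12\,8^{-(i'-i-1)}$.

The coefficients of $\Phi$ with given $i,i'$ have total modulus at most $t^22^{i'-i-1}$. All these frequencies together therefore contribute at most $nt^2$ in modulus. Collecting the estimates proves Eq. (D3).

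*Almost every $\omega$.* Let $a_j$ be the partial quotients of $\omega$, and $n_j$ its convergent denominators. Keep those $j$ for which $n_j$ is even, $a_{j+1}\ge8$ and $n_j\le Q^{1/10}$, and take $m=n_j/2$. The numerator of the convergent is odd, so $d(m)=|n_j\omega|_{\mathbb T}/2$ and $m\,d(m)\le1/(4a_{j+1})$.

The spacing conditions follow from $n_{j+1}\ge a_{j+1}n_j$ and $|n_j\omega|_{\mathbb T}\le|n_{j-1}\omega|_{\mathbb T}/a_{j+1}$. Equation (D3) with $t=1$ gives

$$\int_0^1\Gamma\,dx\ge\frac14\sum_{\text{kept }j}a_{j+1}-o(1). \tag{D4}$$

The Gauss map, extended by the matrix of convergents modulo 2, is ergodic for the product of the Gauss measure and the uniform measure on $SL_2(\mathbb Z/2\mathbb Z)$ [20]. The observable that equals $a_{j+1}$ when $n_j$ is even and $a_{j+1}\ge8$, and zero otherwise, has infinite mean. Its Birkhoff averages thus diverge almost surely, while $\ln n_j$ grows linearly in $j$. Hence $\Lambda=\infty$ and $\gamma^+=0$.

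Equation (D4) also applies to $\omega=[0;2,a,a,\dots]$ with even $a\ge8$, where every second $n_j$ is even. It gives $\Lambda\ge ca/\ln a$ with an absolute constant $c$, so $\gamma^+\le1/2$ for large $a$.

*Badly approximable $\omega$.* Any $L$ consecutive multiples of $\omega$ are $C/L$-dense modulo 1, and $d(m)\ge c/m$ for all $m\ge1$. For a large fixed integer $L_0$, choose $m_i\in(L_0^i,2L_0^i]$ with $d_i\le CL_0^{-i}$. The spacing conditions then hold for $n\ge c\ln Q$ terms, and $m_id_i\le2C$. A small fixed $t$ makes every term of Eq. (D3) exceed a positive constant. Thus $\Lambda>0$ and $\gamma^+<1$.

Finally we show that $\gamma^->0$. Lubinsky [21] proved that $|\sum_{i=1}^L\ell(i\theta)|\le C\ln L$ for badly approximable $\theta$ and $L\ge2$. Take $L$ even. Exclude the phases $x$ for which $|x+m\omega|_{\mathbb T}<L^{-2}$ for some $0\le m\le L$; they have measure $O(1/L)$.

For the other $x$, approximate each of $x$ and $x+\omega$ within $L^{-4}$ by a positive multiple of $\theta$ of order $O(L^4)$. Up to a bounded error, each sum in $s_j$ becomes a difference of two of Lubinsky's sums. Thus $|s_j|\le C\ln L$ for $0\le2j\le L$.

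The restriction of $2H$ to the sites $0,\dots,L-1$ has an inverse whose nonzero entries have moduli $e^{s_i-s_j}/b_{2j}\le L^C$. It therefore has no eigenvalue within $L^{-C'}$ of zero, for a suitable $C'$. Cutting the chain into blocks of length $L$ changes the level count per site by $O(1/L)$, and the excluded blocks contribute another $O(1/L)$. Hence $\mathcal N(L^{-C'}/2)\le C/L$, which gives $\gamma^->0$ and completes the proof of (II).
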